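\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{known}{Proposition}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the moment bounds for the martingale of the
Vertex Reinforced Jump Process in the transient phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rapenne proved that, throughout the transient phase of the Vertex Reinforced
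Jump Process, the Sabot--Zeng martingale $(\psi_n(o))_{n\in\N}$ is bounded in
every $L^p$ on Galton--Watson trees and is uniformly integrable on $\Z^d$. We
give short proofs of both statements. Uniform integrability is read off an
identity between the two tails of $\psi_n(o)$. On trees, a series law and a
parallel law give a linear recursive inequality for the moments. The only
inputs are the basic properties of the $\beta$-potential. In a separate last
section, we show from the same inputs that transience implies boundedness in
every $L^p$ on any graph, and in particular on $\Z^d$.
\end{abstract}

\section{Introduction and first definitions}

Consider an infinite, connected, locally finite graph $(V,E)$ with a root $o$,
and a number $W>0$. The Vertex Reinforced Jump Process (VRJP), first studied by
Davis and Volkov in \cite{DV}, starts at $o$ and moves to each neighbour $j$ of
its current position at rate $W(1+t_j)$, where $t_j$ is the time already spent
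at $j$. In \cite{ST}, Sabot and Tarr\`es showed that a time change turns it into
a mixture of Markov processes, directed by the sigma model of \cite{DSZ}. In
\cite{STZ} and \cite{SZ}, Sabot, Tarr\`es and Zeng encoded this mixture by a
random potential $\beta$. The potential defines a positive martingale
$(\psi_n(o))_{n\in\N}$, whose limit is positive exactly when the VRJP is
transient. A unique critical value of $W$ separates recurrence from transience
in the following two cases:
\begin{itemize}
\item on $\Z^d$ with $d\geq3$, by \cite{ST}, \cite{SZ} and the monotonicity
theorem of Poudevigne \cite{Pou};
\item on supercritical Galton--Watson trees, by the works of Basdevant and Singh
\cite{BS} and of Chen and Zeng \cite{CZ}.
\end{itemize}

In \cite{Rap}, Rapenne proved that, above the critical value, the martingale is
uniformly integrable in the first case and bounded in every $L^p$ in the second.
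Our purpose is to simplify the proof of this result. The recurrent and critical
regimes, which are also studied in \cite{Rap}, are not considered here.

On trees, the argument of \cite{Rap} is the only one we know of. It builds
$\beta$ from independent edge variables and identifies a modified Green function
with an effective resistance. The moments of this resistance are bounded by an
expansion along a ray and two laws of large numbers. The bound is then
transferred to the bracket of the martingale, and finally to the martingale
itself, by applying the Burkholder--Davis--Gundy inequality to the
continuous-time interpolation of \cite{SZcont}.

We work directly with the moments of $\psi_n(o)$, and we only look at the first
generation of the tree. No resistance, bracket or stochastic calculus is needed.
We keep two ideas from \cite{Rap}. The first is that $\psi_n(o)$ is conditionally
Inverse Gaussian, a computation which goes back to Collevecchio and Zeng
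\cite{CoZ} and which we redo in three lines. The second, which Rapenne adapted
from A\"{\i}d\'ekon \cite[Lemma 2.2]{Aid}, is to rely on the first child of a
vertex only when the other branches are bad.

Whether the $L^p$ bounds hold in the whole transient phase on $\Z^d$ was asked
in \cite{Rap}. In \cite{BLPS}, Berger, Legrand, Poudevigne and Sabot conjectured
that they do. They proved it for $d\geq4$ above the critical point of slabs, and
they obtained an $L^{1+\delta}$ bound on the half-space by adapting a method of
Junk \cite{Junk} for directed polymers. In Section~\ref{sec:general}, we prove
the conjecture, on every graph. That section is an addition: our proof of
Rapenne's result is complete at the end of Section~\ref{sec:trees}.

\section{Context and statement of the results}

\subsection{General notation}
We write $i\sim j$ for neighbouring vertices, and $V_n$ for the ball of radius
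$n$ around $o$. Restrictions of vectors and matrices are written $v_U$ and
$H_{U,R}$, and $H_U^{-1}$ is the inverse of $H_U:=H_{U,U}$. The notation $H>0$
means that $H$ is positive definite. For $y>0$, the symbol $A_y$ stands for a
random variable with the Inverse Gaussian law $IG(1,y)$, whose density is
\[
f_y(x)=\sqrt{\frac{y}{2\pi x^3}}\,\exp\Big(-\frac{y(x-1)^2}{2x}\Big),\qquad x>0.
\]
It has mean $1$, and $Q(y,p):=\E[A_y^p]$ is finite for every $p\in\R$.

\subsection{The $\beta$-potential and the martingale}
Let $S$ be a finite set, $P$ a symmetric $S\times S$ matrix with non-negative
entries, and $\eta\in\R_+^S$. We denote by $\tilde\nu_S^{P,\eta}$ the law of the
symmetric matrix $H$ whose off-diagonal entries are the numbers $-P_{i,j}$ and
whose diagonal $(h_i)_{i\in S}$ has density
\begin{equation}\label{density}
\frac{\ind\{H>0\}}{\sqrt{(2\pi)^{|S|}\det H}}\,
\exp\Big(-\frac12\langle 1,H1\rangle-\frac12\langle\eta,H^{-1}\eta\rangle
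+\langle\eta,1\rangle\Big).
\end{equation}
This is a probability density by \cite[Lemma 4]{SZ}, where the variables $\beta_i$
are related to ours by $h_i=2\beta_i-P_{i,i}$. Note that the diagonal of $P$
plays no role in the law of $H$.

The $\beta$-potential on $V$ is the random field $(\beta_i)_{i\in V}$ constructed
in \cite{SZ}. Its law $\nu_V^W$ is characterized as follows. Set
$H_\beta(i,j)=2\beta_i\ind\{i=j\}-W\ind\{i\sim j\}$. Then, for every finite
$S\subset V$,
\begin{equation}\label{marginal}
(H_\beta)_S\text{ has law }\tilde\nu_S^{P,\eta^S},\quad\text{where }
P_{i,j}=W\ind\{i\sim j\}\text{ and }\eta^S_i=W\,\#\{j\notin S:j\sim i\}.
\end{equation}
We write $\E_V$ for the expectation under $\nu_V^W$, and we define
\[
\eta^{(n)}=\eta^{V_n},\qquad \hat G_n=(H_\beta)_{V_n}^{-1},\qquad
\psi_n=\hat G_n\eta^{(n)}.
\]

\begin{known}[Theorem 1 in \cite{SZ}]\label{mart}
Under $\nu_V^W$, the entries of $\psi_n$ are positive and $(\psi_n(o))_{n\in\N}$
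is a martingale. Its almost sure limit is denoted by $\psi(o)$. The sequence
$\hat G_n(o,o)$ increases to an almost surely finite limit $\hat G(o,o)$.
\end{known}

In particular, $\E_V[\psi_n(o)^p]$ is non-decreasing in $n$ for $p\geq1$, and
$\inf_n\psi_n(o)>0$ on the event $\{\psi(o)>0\}$.

\subsection{The phase transition}
Let $\mu$ be an offspring law with $\mu(0)=0$ and mean larger than $1$, so that
$\mu(1)<1$. The law of the corresponding Galton--Watson tree is $GW^\mu$, with
expectation $\E_{GW}$. The next statement only serves to fix the meaning of the
critical values.

\begin{known}[\cite{ST}, \cite{SZ}, \cite{Pou}, \cite{BS} and \cite{CZ}]\label{phase}
On $\Z^d$ with $d\geq3$, there is a value $W_c(d)$ such that $\psi(o)=0$ a.s.\ for
$W<W_c(d)$ and $\psi(o)>0$ a.s.\ for $W>W_c(d)$. The same holds on
$GW^\mu$-almost every tree, with a deterministic value $W_c(\mu)$.
\end{known}

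\subsection{Statement of the results}
The first two theorems are Theorems 1 and 2 of \cite{Rap}.

\begin{thm}[Rapenne]\label{thmUI}
On $\Z^d$, for $d\geq3$ and $W>W_c(d)$, the family $(\psi_n(o))_{n\in\N}$ is
uniformly integrable.
\end{thm}

\begin{thm}[Rapenne]\label{thmtree}
Suppose that $\mu(0)=0$, that $\mu$ has mean larger than $1$ and that
$W>W_c(\mu)$. Then, for $GW^\mu$-almost every tree $T$ and every $p>1$,
\[
\sup_{n\in\N}\E_T[\psi_n(o)^p]<+\infty.
\]
\end{thm}

The following extension is new, to our knowledge.

\begin{thm}\label{thmall}
Let $(V,E)$ be any infinite, connected, locally finite graph, and let $W>0$. If
$\nu_V^W(\psi(o)>0)>0$, then $\sup_n\E_V[\psi_n(o)^p]<+\infty$ for every $p>1$.
\end{thm}

\section{Background}

\subsection{Elimination of vertices}
Let $H$ have law $\tilde\nu_S^{P,\eta}$, and split $S$ into two disjoint sets $U$
and $R$. To \emph{eliminate $U$} is to form, for $v\in\R^S$,
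\[
\check H=H_R-P_{R,U}H_U^{-1}P_{U,R},\qquad
\check P=P_R+P_{R,U}H_U^{-1}P_{U,R},\qquad
\check v=v_R+P_{R,U}H_U^{-1}v_U.
\]
Inversion by blocks gives
\begin{equation}\label{schur}
(H^{-1})_{R,R}=\check H^{-1},\qquad (H^{-1}v)_R=\check H^{-1}\check v.
\end{equation}

\begin{known}[Lemma 5 in \cite{SZ}; see also \cite{LW}]\label{elim}
The matrix $H_U$ has law $\tilde\nu_U^{P_U,\,\eta_U+P_{U,R}1}$. Given $H_U$, the
matrix $\check H$ has law $\tilde\nu_R^{\check P,\check\eta}$.
\end{known}

When $S$ is a single point and $\eta>0$, the density \eqref{density} is
$(2\pi h)^{-1/2}e^{-(h-\eta)^2/(2h)}$. The substitution $x=\eta/h$ shows that, in
this case,
\begin{equation}\label{onepoint}
\eta/H\text{ has law }IG(1,\eta).
\end{equation}

\subsection{Two classical properties of the Inverse Gaussian law}
Since $xf_y(x)=x^{-2}f_y(1/x)$, we have, for every measurable $F\geq0$,
\begin{equation}\label{IGsym}
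\E[A_yF(A_y)]=\E[F(1/A_y)].
\end{equation}
Moreover,
\begin{equation}\label{IGcx}
y\mapsto\E[F(A_y)]\text{ is non-increasing when $F$ is convex on $\R_+$.}
\end{equation}
Indeed, we may take $A_y=\tau_y/y$, where $\tau_y$ is the hitting time of $y$ by
a standard Brownian motion with drift $1$. The process $\tau$ has independent and
stationary increments, so $\E[A_y\mid A_z]=A_z$ for $y\leq z$, and Jensen's
inequality applies.

\section{Preliminary lemmas}

\subsection{The conditional law of $\psi_n$ and proof of Theorem \ref{thmUI}}
The following lemma corresponds to Lemma 4.1 in \cite{Rap}.

\begin{lem}\label{root}
Let $x\in V_n$. The ratio $Y_n(x):=\psi_n(x)/\hat G_n(x,x)$ is a function of
$(\beta_i)_{i\in V_n\setminus\{x\}}$. Given these variables, $\psi_n(x)$ has law
$IG(1,Y_n(x))$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{root}]
Take $S=V_n$ and $\eta=\eta^{(n)}$, and eliminate $V_n\setminus\{x\}$. By
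\eqref{schur}, $\hat G_n(x,x)=1/\check H$ and $\psi_n(x)=\check\eta/\check H$.
Hence $Y_n(x)=\check\eta$, and we conclude by Proposition~\ref{elim} and
\eqref{onepoint}.
\end{proof}

Together with \eqref{IGsym}, the lemma gives, for every measurable $F\geq0$,
\begin{equation}\label{sym}
\E_V[\psi_n(o)F(\psi_n(o))]=\E_V[F(1/\psi_n(o))].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmUI}]
By \eqref{sym}, for every $n\in\N$ and $K>0$,
\[
\E_V\big[\psi_n(o)\ind\{\psi_n(o)\geq K\}\big]
=\nu_V^W\big(\psi_n(o)\leq1/K\big)
\leq\nu_V^W\Big(\inf_k\psi_k(o)\leq1/K\Big).
\]
As $\psi(o)>0$ a.s., the right-hand side tends to $0$ when $K\to+\infty$.
\end{proof}

\subsection{Series and parallel laws on a tree}\label{sec:laws}
Let $T$ be a locally finite rooted tree in which every vertex has a child. We
write $\psi_n^T$ and $Y_n^T$ for the values of $\psi_n$ and $Y_n$ at the root,
under $\nu_T^W$. Let $x_1,\dots,x_k$ be the children of the root $o$. Let $T_j$
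be the tree formed by $x_j$ and its descendants, rooted at $x_j$. Let $B_j$ be
the branch obtained by adding the edge $\{o,x_j\}$ to $T_j$, rooted at $o$.

\begin{lem}\label{laws}
For $n\geq1$, with independent variables on the right-hand sides,
\[
\textup{(i)}\quad Y_n^T\overset{law}=Y_n^{B_1}+\dots+Y_n^{B_k},
\qquad\qquad
\textup{(ii)}\quad \psi_n^{B_j}\overset{law}=A_W\,\psi_{n-1}^{T_j}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{laws}]
Note that $\eta^{(n)}_o=0$, because $n\geq1$.

(i) Let $U_j=V_n\cap T_j$. No edge joins two of these sets. Hence the identity
$Y_n(o)=\check\eta$ from the previous proof reads
\[
Y_n^T=\sum_{j=1}^kW\big((H_\beta)_{U_j}^{-1}\eta^{(n)}_{U_j}\big)(x_j).
\]
For the same reason, the density of $(H_\beta)_{V_n\setminus\{o\}}$ factorizes,
so the terms are independent. By \eqref{marginal}, $(H_\beta)_{U_j}$ has the same
law in $T$ as in $B_j$. Thus the $j$-th term is distributed as $Y_n^{B_j}$.

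(ii) In $B_j$, row $o$ of the system $(H_\beta)_{V_n}\psi_n=\eta^{(n)}$ says that
$\psi_n(o)=\frac{W}{2\beta_o}\psi_n(x_j)$. The factor $W/(2\beta_o)$ has law
$IG(1,W)$, by \eqref{marginal} and \eqref{onepoint}. Now eliminate $\{o\}$. The
remaining vertices form the ball of radius $n-1$ of $T_j$. On this set,
$\check\eta=\eta^{(n)}$, and $\check P$ differs from $P$ only on the diagonal,
because $o$ has a single neighbour. By Proposition~\ref{elim} and \eqref{schur},
the law of $\psi_n(x_j)$ given $\beta_o$ is therefore that of $\psi_{n-1}^{T_j}$.
\end{proof}

\section{The transient phase on trees}\label{sec:trees}

\textbf{Strategy of the proof:} Passing from $T_1$ to $B_1$ multiplies the $p$-th
moment by $Q(W,p)$. This price has to be paid only when the second branch is
missing, which has probability $\mu(1)$, or bad, which is as unlikely as we wish.
If we take a small power before averaging over the tree, the price becomes close
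to $1$ and we obtain a contraction.

\begin{proof}[Proof of Theorem \ref{thmtree}]
Fix $p>1$. We use the notation of Section~\ref{sec:laws}, and we set
$M_n(T)=\E_T[\psi_n(o)^p]$. By Lemma~\ref{root} and Lemma~\ref{laws}(ii),
\begin{equation}\label{Mn}
M_n(T)=\E\big[Q(Y_n^T,p)\big]\qquad\text{and}\qquad
M_n(B_1)=Q(W,p)\,M_{n-1}(T_1).
\end{equation}

\textbf{Step 1: a recursive inequality.} Let $\eps>0$. By \eqref{IGcx},
$Q(\cdot,p)$ is non-increasing. Thus, for $y_1,\dots,y_k>0$,
\[
Q(y_1+\dots+y_k,p)\leq Q(\eps,p)+Q(y_1,p)\,\ind\{y_2+\dots+y_k<\eps\}.
\]
Set $\pi_\eps=1$ if $k=1$, and $\pi_\eps=\nu_{B_2}^W(\inf_nY_n(o)<\eps)$ if
$k\geq2$. Then Lemma~\ref{laws}(i) and \eqref{Mn} give, for $n\geq1$,
\begin{equation}\label{rec}
M_n(T)\leq Q(\eps,p)+\pi_\eps\,Q(W,p)\,M_{n-1}(T_1).
\end{equation}

\textbf{Step 2: choice of the constants.} Since $\mu(1)<1$, we can choose
$\theta\in(0,1]$ such that
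\begin{equation}\label{theta}
\mu(1)\,Q(W,p)^\theta<1.
\end{equation}
Given $k\geq2$, the tree $T_2$ has law $GW^\mu$. As $W>W_c(\mu)$, its martingale
has an a.s.\ positive limit. By Lemma~\ref{laws}(ii), so has the martingale of
$B_2$. Hence, in $B_2$, we have $\inf_nY_n(o)\geq\inf_n\psi_n(o)/\hat G(o,o)>0$
a.s. It follows that $\pi_\eps\to\ind\{k=1\}$, $GW^\mu$-a.s., as $\eps\to0$. By
dominated convergence and \eqref{theta}, we can fix $\eps$ such that
\[
\rho:=Q(W,p)^\theta\,\E_{GW}[\pi_\eps^\theta]<1.
\]

\textbf{Step 3: averaging over the tree.} Let $u_n=\E_{GW}[M_n(T)^\theta]$. The
tree $T_1$ has law $GW^\mu$ and is independent of $\pi_\eps$. Since
$(s+t)^\theta\leq s^\theta+t^\theta$ for $s,t\geq0$, inequality \eqref{rec} yields
\[
u_n\leq Q(\eps,p)^\theta+\rho\,u_{n-1}.
\]
Moreover $M_0(T)=Q(kW,p)\leq Q(W,p)$, so $u_0$ is finite and $(u_n)$ is bounded.
By monotone convergence, $\E_{GW}[\sup_nM_n(T)^\theta]<+\infty$. Therefore
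$\sup_nM_n(T)<+\infty$ for almost every $T$. Letting $p$ run through the integers
gives a single exceptional set for all $p$.
\end{proof}

\begin{rem}
Condition \eqref{theta} is sharp. Indeed, $T=B_1$ when $k=1$, and $M_n(T)\geq1$
always, so that $u_n\geq\mu(1)Q(W,p)^\theta u_{n-1}+1-\mu(1)$. Taking $\theta=1$,
we see that for $W>W_c(\mu)$ the martingale is bounded in $L^p$ under the joint
law of the tree and the potential if and only if $\mu(1)Q(W,p)<1$.
\end{rem}

\section{The transient phase on general graphs}\label{sec:general}

This section uses neither Section~\ref{sec:laws} nor Section~\ref{sec:trees}.

\medskip\noindent
\textbf{Strategy of the proof:} By \eqref{sym}, it is enough to bound the negative
moments of $\psi_n(o)$. We compare $\psi_n(o)$ with the effective weight $Y$
between a ball $V_r$ and the complement of $V_n$. We show that $Y$ has negative
moments of all orders smaller than $\E[Y]$, and that $\E[Y]$ is large when $r$ is
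large.

\subsection{The effective weight}
We need two more facts from linear algebra. First, inversion by blocks also gives
\begin{equation}\label{schur2}
\langle u,H^{-1}v\rangle=\langle u_U,H_U^{-1}v_U\rangle
+\langle\check u,\check H^{-1}\check v\rangle.
\end{equation}
Secondly, when $H>0$, we have the path expansion (see \cite[Proposition 6]{SZ})
\begin{equation}\label{paths}
H^{-1}(i,j)=\sum_{\sigma}
\frac{P_{\sigma_0,\sigma_1}\cdots P_{\sigma_{l-1},\sigma_l}}
{h_{\sigma_0}\cdots h_{\sigma_l}}.
\end{equation}
The sum runs over the sequences $i=\sigma_0,\dots,\sigma_l=j$ in $S$, with
$l\geq0$, whose consecutive terms are distinct. It is a Neumann series, which
converges by the Perron--Frobenius theorem.

Let $a,b\in\R_+^S$ and let $H$ have law $\tilde\nu_S^{P,a+b}$. We think of $a$ and
$b$ as the weights of edges joining $S$ to two external vertices, and we set
\[
Y=\langle a,H^{-1}b\rangle,\qquad \C(P,a,b)=\E[Y].
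\]
The variable $Y$ is known as the effective weight between these two vertices (see
\cite{Pou} and \cite{PW}). Its mean is finite, because each coordinate of
$H^{-1}(a+b)$ has mean at most $1$, as in the proof of Lemma~\ref{root}.

The next lemma is a weak form of the monotonicity discovered by Poudevigne
\cite{Pou}. We borrow his reduction to two vertices, but we do not need his
coupling.

\begin{lem}\label{mono}
$\C(P,a,b)$ is non-decreasing in each entry of $P$, $a$ and $b$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{mono}]
Define $\phi(s,t)=st/(s+t)$ on $\R_+^2$, with $\phi(0,0)=0$. This function is
non-decreasing. It is also concave and homogeneous of degree one, hence
superadditive. If $S$ is a single point, then $\C=\phi(a,b)$ by \eqref{onepoint}.

In general, eliminate $U=S\setminus R$. By \eqref{schur2} and
Proposition~\ref{elim},
\begin{equation}\label{reduce}
\C(P,a,b)=\E\big[\langle a_U,H_U^{-1}b_U\rangle\big]
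+\E\big[\C(\check P,\check a,\check b)\big].
\end{equation}
The parameters $P_R$, $a_R$, $b_R$ do not affect the law of $H_U$, and they enter
$\check P$, $\check a$, $\check b$ additively. The choice $R=\{i\}$ thus proves
the monotonicity in $a_i$ and $b_i$. The choice $R=\{i,j\}$ reduces the
monotonicity in $P_{i,j}$ to the case $S=\{1,2\}$.

In that case, write $w=P_{1,2}$, $v_i=(a_i,b_i)$ and $c=a_2+b_2$, and apply
\eqref{reduce} with $U=\{2\}$. If $c=0$, we get $\C=\phi(v_1)$ for every $w$. If
$c>0$, then $1/h_2$ is distributed as $A_{w+c}/(w+c)$, and we get
\[
\C=\frac{a_2b_2}{w+c}+\E\Big[\phi\Big(v_1+\frac{wA_{w+c}}{w+c}\,v_2\Big)\Big]
=\E\Big[\Phi\Big(\frac{w}{w+c}A_{w+c}\Big)\Big],
\]
where $\Phi(x)=\phi(v_1+xv_2)+(1-x)\phi(v_2)$. The function $\Phi$ is concave on
$\R_+$, and it is non-decreasing by superadditivity. Hence $\E[\Phi(tA_y)]$ is
non-decreasing in $t\geq0$, and also in $y$ by \eqref{IGcx}. Both $w/(w+c)$ and
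$w+c$ increase with $w$, which ends the proof.
\end{proof}

\begin{prop}\label{laplace}
For every $s\geq0$, we have $\E[e^{-sY}]\leq(1+s)^{-\E[Y]}$.
\end{prop}

The proof is a static version of a familiar fact: a VRJP which has already run
for some time behaves like a new VRJP with larger weights. Restarting is combined
with a convex comparison in a different way in \cite{Junk} and \cite{BLPS}. The
rescaling of $H$ used below comes from \cite{STZ}.

\begin{proof}[Proof of Proposition \ref{laplace}]
For $t\geq1$, let $Z(t)=\E[e^{-(t-1)Y}]$, and let $\E_t$ be the expectation for
the law of $H$ tilted by $e^{-(t-1)Y}/Z(t)$. For $\ell\in[1,+\infty)^S$, define
\[
g_\ell(h)=\frac{\ind\{H>0\}}{\sqrt{\det H}}
\exp\Big(-\frac12\langle\ell,H\ell\rangle
-\frac12\langle ta+b,H^{-1}(ta+b)\rangle\Big).
\]
Expanding the quadratic forms shows that the tilted density is proportional to
\[
g_1(h)\,\exp\Big(\frac{t^2-1}{2}\langle a,H^{-1}a\rangle\Big).
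\]
By \eqref{paths}, on $\{H>0\}$ the second factor is a convergent power series in
the variables $1/h_i$, with non-negative coefficients. Each monomial in these
variables is the Laplace transform of a positive measure on $\R_+^S$. Hence the
second factor can be written as
\[
\int\exp\Big(-\frac12\sum_{i\in S}(\ell_i^2-1)h_i\Big)\,\Lambda(d\ell)
\]
for some positive measure $\Lambda$ on $[1,+\infty)^S$. The product of the
integrand with $g_1(h)$ equals $g_\ell(h)$, up to a factor which does not depend
on $h$. So the tilted law is a mixture of the laws with densities proportional to
$g_\ell$, for $\ell\in[1,+\infty)^S$.

Consider one of these laws, and let $L=\mathrm{diag}(\ell)$. By comparison with
\eqref{density}, the matrix $LHL$ has law $\tilde\nu_S^{LPL,\,tLa+Lb}$. Moreover,
$tY=\langle tLa,(LHL)^{-1}Lb\rangle$. The mean of $tY$ is therefore
$\C(LPL,tLa,Lb)$, which is at least $\C(P,a,b)=\E[Y]$ by Lemma~\ref{mono}.
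Averaging over $\ell$, we obtain
\[
-\frac{Z'(t)}{Z(t)}=\E_t[Y]\geq\frac{\E[Y]}{t}.
\]
It remains to integrate from $t=1$ to $t=1+s$.
\end{proof}

In particular, if $q\geq1$ is an integer and $\E[Y]\geq q+1$, then
\begin{equation}\label{neg}
\E[Y^{-q}]=\int_0^{+\infty}\frac{s^{q-1}}{(q-1)!}\,\E[e^{-sY}]\,ds
\leq\int_0^{+\infty}\frac{ds}{(1+s)^2}=1.
\end{equation}

\subsection{Proof of Theorem \ref{thmall}}

\begin{proof}[Proof of Theorem \ref{thmall}]
Let $1\leq r<n$. Take $H=(H_\beta)_{V_n}$ and $\eta=\eta^{(n)}$, and eliminate
$U=V_n\setminus V_r$. The vector $\check\eta\in\R_+^{V_r}$ is a function of $H_U$,
and it vanishes on $V_{r-1}$. We extend it by $0$ to $V_n$. By \eqref{schur},
\begin{equation}\label{lastexit}
\psi_n(x)=(\hat G_n\check\eta)(x)\qquad\text{for }x\in V_r.
\end{equation}
Let $a=P_{U,V_r}1$ and $b=\eta_U$. Then $H_U$ has law $\tilde\nu_U^{P_U,a+b}$, so
\[
Y_{r,n}:=\sum_{x\in V_r}\check\eta_x=\langle a,H_U^{-1}b\rangle
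\]
is an effective weight.

\textbf{Step 1: the mean of $Y_{r,n}$ is large.} Extend $\hat G_{r-1}$ by $0$ to
$V_n\times V_n$. By \eqref{schur2}, applied to the elimination of $V_{r-1}$, the
matrix $\hat G_n-\hat G_{r-1}$ is positive semi-definite. We apply the
Cauchy--Schwarz inequality for this matrix to the indicator of $o$ and to
$\check\eta$. Since $\hat G_{r-1}\check\eta=0$, identity \eqref{lastexit} gives
\[
\psi_n(o)^2\leq\big(\hat G_n(o,o)-\hat G_{r-1}(o,o)\big)
\sum_{x\in V_r}\check\eta_x\psi_n(x).
\]
By Lemma~\ref{root}, $\E_V[\psi_n(x)\mid H_U]=1$ for $x\in V_r$. Thus the last sum
has the same mean as $Y_{r,n}$, and
\[
\E_V[Y_{r,n}]\geq
\E_V\bigg[\frac{\inf_k\psi_k(o)^2}{\hat G(o,o)-\hat G_{r-1}(o,o)}\bigg].
\]
The right-hand side does not depend on $n$. The numerator is positive with
positive probability, and the denominator decreases to $0$ as $r\to+\infty$, by
Proposition~\ref{mart}. By monotone convergence, the right-hand side tends to
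$+\infty$.

\textbf{Step 2: conclusion.} Let $q\geq1$ be an integer. By Step 1 and
\eqref{neg}, we can fix $r$ such that $\E_V[Y_{r,n}^{-2q}]\leq1$ for every $n>r$.
For each $x\in V_r$, choose a shortest path from $o$ to $x$ and keep only its
term in the expansion \eqref{paths} of $\hat G_n(o,x)$. Let $\xi$ be the smallest
of these finitely many terms. It does not depend on $n$. Furthermore, $1/\xi$ has
moments of all orders, because each $\beta_i$ does, by \eqref{marginal} and
\eqref{onepoint}. By \eqref{lastexit}, $\psi_n(o)\geq\xi\,Y_{r,n}$. Hence
\eqref{sym} and the Cauchy--Schwarz inequality give, for $n>r$,
\[
\E_V[\psi_n(o)^{1+q}]=\E_V[\psi_n(o)^{-q}]\leq\E_V[\xi^{-2q}]^{1/2}<+\infty.
\]
The left-hand side is non-decreasing in $n$, so the bound holds for every $n$.
\end{proof}

\begin{rem}
The martingale property of \cite{SZ} holds along any exhaustion of $V$ by finite
connected sets. By interlacing two exhaustions, we see that boundedness in $L^p$
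does not depend on this choice. Thus Theorem~\ref{thmall} proves Conjecture~2.5
of \cite{BLPS}, which is stated for boxes of $\Z^d$.
\end{rem}

\begin{thebibliography}{BLPS25}

\bibitem[A\"{\i}d08]{Aid}
E.~A\"{\i}d\'ekon.
Transient random walks in random environment on a Galton--Watson tree.
\emph{Probab. Theory Related Fields} 142, 2008.

\bibitem[BS12]{BS}
A.-L.~Basdevant and A.~Singh.
Continuous-time vertex reinforced jump processes on Galton--Watson trees.
\emph{Ann. Appl. Probab.} 22, 2012.

\bibitem[BLPS25]{BLPS}
Q.~Berger, A.~Legrand, R.~Poudevigne-Auboiron and C.~Sabot.
A random polymer approach to the weak disorder phase of the vertex reinforced
jump process. arXiv:2503.10209, 2025.

\bibitem[CZ18]{CZ}
X.~Chen and X.~Zeng.
Speed of vertex-reinforced jump process on Galton--Watson trees.
\emph{J. Theoret. Probab.} 31, 2018.

\bibitem[CZ21]{CoZ}
A.~Collevecchio and X.~Zeng.
A note on recurrence of the vertex reinforced jump process and fractional moments
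localization. \emph{Electron. J. Probab.} 26, 2021.

\bibitem[DV02]{DV}
B.~Davis and S.~Volkov.
Continuous time vertex-reinforced jump processes.
\emph{Probab. Theory Related Fields} 123, 2002.

\bibitem[DSZ10]{DSZ}
M.~Disertori, T.~Spencer and M.~R.~Zirnbauer.
Quasi-diffusion in a 3D supersymmetric hyperbolic sigma model.
\emph{Comm. Math. Phys.} 300, 2010.

\bibitem[Jun22]{Junk}
S.~Junk.
New characterization of the weak disorder phase of directed polymers in bounded
random environments. \emph{Comm. Math. Phys.} 389, 2022.

\bibitem[LW20]{LW}
G.~Letac and J.~Weso{\l}owski.
Multivariate reciprocal inverse Gaussian distributions from the
Sabot--Tarr\`es--Zeng integral. \emph{J. Multivariate Anal.} 175, 2020.

\bibitem[Pou24]{Pou}
R.~Poudevigne-Auboiron.
Monotonicity and phase transition for the VRJP and the ERRW.
\emph{J. Eur. Math. Soc.} 26, 2024.

\bibitem[PW23]{PW}
R.~Poudevigne and P.~Wildemann.
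$\mathbb H^{2|2}$-model and vertex-reinforced jump process on regular trees:
infinite-order transition and an intermediate phase. arXiv:2309.01221, 2023.

\bibitem[Rap22]{Rap}
V.~Rapenne.
About the asymptotic behaviour of the martingale associated with the Vertex
Reinforced Jump Process on trees and $\mathbb Z^d$. arXiv:2207.12683, 2022.

\bibitem[ST15]{ST}
C.~Sabot and P.~Tarr\`es.
Edge-reinforced random walk, vertex-reinforced jump process and the
supersymmetric hyperbolic sigma model. \emph{J. Eur. Math. Soc.} 17, 2015.

\bibitem[STZ17]{STZ}
C.~Sabot, P.~Tarr\`es and X.~Zeng.
The vertex reinforced jump process and a random Schr\"odinger operator on finite
graphs. \emph{Ann. Probab.} 45, 2017.

\bibitem[SZ19]{SZ}
C.~Sabot and X.~Zeng.
A random Schr\"odinger operator associated with the vertex reinforced jump
process on infinite graphs. \emph{J. Amer. Math. Soc.} 32, 2019.

\bibitem[SZ20]{SZcont}
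C.~Sabot and X.~Zeng.
Hitting times of interacting drifted Brownian motions and the vertex reinforced
jump process. \emph{Ann. Probab.} 48, 2020.

\end{thebibliography}
\end{document}
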